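\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\0}{\widehat{0}}
\newcommand{\1}{\widehat{1}}
\newcommand{\st}{\operatorname{t}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}
\title{Short proofs for the short toric polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Hetyei's two main results on the short toric
polynomial: the rank-independent rule computing it from the $cd$-index of
an Eulerian poset, and the formula computing it from the face numbers of
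a dual simplicial Eulerian poset. Both proofs start from Stanley's
defining recurrence. The first lets the letters $a$ and $b$ act on Laurent
polynomials. The second writes the toric $g$-polynomial as a constant
term, and gives the formula in the compact form
$g_k=\sum_{i=0}^n (h_i-h_{i-1})\binom{i}{k}\binom{n-i}{k}$.
\end{abstract}
\maketitle

\section*{Introduction}

A formula is often first proved along the route by which it was found.
For a recursively defined invariant there may be a much shorter route: to
write the formula in such a way that it visibly satisfies the recurrence.
We do this for the two main results of Hetyei~\cite{Hetyei} on the toric
polynomials of Stanley~\cite{Stanley-GH}.

The first result~\cite[Theorem 4.7]{Hetyei} obtains the short toric
polynomial of an Eulerian poset by substituting two fixed linear operators
into its reversed $cd$-index. Hetyei starts from Fine's flag $f$-vector
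formula, passes to the $ce$-index, applies the reflection principle twice,
and reaches the $cd$-index with a further involution. The closest earlier
work is the formula of Bayer and
Ehrenborg~\cite[Theorem 4.2]{Bayer-Ehrenborg}, proved with coalgebra
techniques, and its operator form due to Lee~\cite{Lee}. In
Section~\ref{sec:cd} we borrow from Bayer and Ehrenborg the idea of
treating the toric polynomials as linear functions of the $ab$-index,
computed one letter at a time, and from Hetyei the change of variable that
removes the dependence on the rank. We keep the negative powers of $x$
until the very last step. The letters $a$ and $b$ then act, up to sign, as
the two halves of a multiplication operator, Stanley's recurrence becomes
the recurrence of the $ab$-index, and all that remains is to evaluate $a+b$
and $ab+ba$ on a geometric sum.

The second result~\cite[Theorem 6.6]{Hetyei} answers Kalai's question on
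dual simplicial posets. Its proof in~\cite{Hetyei} needs the first result,
Stanley's decomposition of the $cd$-index of a simplicial
poset~\cite{Stanley-flag}, the description of the summands by Andr\'e
permutations~\cite{Hetyei-Andre}, and an induction with four cases. We
know of no other proof. Ehrenborg, Hetyei and Readdy~\cite{EHR} quote the
result to obtain their $\gamma$-vector expansion, which in turn underlies
the recent work of Xiao~\cite{Xiao} and Alexandersson~\cite{Alexandersson}
on real-rootedness. In Section~\ref{sec:dual} we find the toric
$g$-polynomial of a dual simplicial poset without any flag enumeration.
We record the face numbers in a homogeneous polynomial $H(u,v)$. Summation
over the faces translates both of its variables, and at $u=1+1/z$,
$v=1+xz$ the translation required by Stanley's recurrence amounts to a
rescaling and to replacing $x$ with $1/x$. Taking constant terms in $z$
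finishes the proof. This argument is the main new contribution of the
present note.

No result of~\cite{Hetyei} is assumed. The only outside theorem entering
our proofs is the existence of the $cd$-index, which is needed to state the
first result. We number the statements of~\cite{Hetyei} as in its arXiv
version.

\section{Preliminaries}

Throughout, $P=[\0,\1]$ is a finite graded poset of rank $n+1\geq 1$, with
rank function $\rho$. We assume that $P$ is {\em Eulerian}:
$\sum_{p\leq q\leq r}(-1)^{\rho(q)}=0$ whenever $p<r$. Given a Laurent
polynomial in $x$, the operators $U_{\leq m}$ and $U_{\geq m}$ keep its
terms of degree at most $m$ and at least $m$, respectively. Stanley's
{\em toric polynomials}~\cite{Stanley-GH} are determined by
$g(\emptyset,x)=1$ and
\begin{align}
f([\0,\1),x)&=\sum_{p<\1} g([\0,p),x)\,(x-1)^{n-\rho(p)},\label{eq:f}\\
g([\0,\1),x)&=U_{\leq \lfloor n/2\rfloor}\bigl((1-x)f([\0,\1),x)\bigr).
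\label{eq:g}
\end{align}
We write $g_k$ for the coefficient of $x^k$ in $g([\0,\1),x)$. Hetyei's
{\em short toric polynomial}~\cite[Section 3]{Hetyei} is
$$
\st([\0,\1),x):=U_{\geq 0}\bigl(x^n f([\0,\1),x^{-2})\bigr).
$$

To each chain in $P\setminus\{\0,\1\}$, including the empty one, assign the
product $w_1\cdots w_n$ in the noncommuting variables $a$ and $b$, where
$w_i=b$ if the chain has an element of rank $i$, and $w_i=a-b$ otherwise.
The sum of these products is the {\em $ab$-index} $\Psi_P(a,b)$; its
coefficients form the flag $h$-vector of $P$. Sorting the nonempty chains
by their largest element gives the well-known recurrence
(see~\cite{Stanley-flag})
\begin{equation}
\label{eq:ab}
\Psi_P=(a-b)^n+\sum_{\0<p<\1}\Psi_{[\0,p]}\,b\,(a-b)^{n-\rho(p)}.
\end{equation}
Since $P$ is Eulerian, there is a noncommutative polynomial $\Phi_P(c,d)$,
the {\em $cd$-index}, such that $\Psi_P(a,b)=\Phi_P(a+b,ab+ba)$;
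see~\cite{Bayer-Klapper,Stanley-flag}. The superscript $\rev$ indicates
that every word is read backwards. Reversal fixes $a+b$ and $ab+ba$, so
\begin{equation}
\label{eq:rev}
\Psi_P^{\rev}(a,b)=\Phi_P^{\rev}(a+b,ab+ba).
\end{equation}
Finally, for $m\geq 0$ we set
$$
T_m(x):=x^m+x^{m-2}+\cdots+x^{-m}\quad\mbox{and}\quad
t_m(x):=U_{\geq 0}(T_m(x)),
$$
and for $m<0$ we set $t_m(x):=0$.

\section{From the $cd$-index to the short toric polynomial}
\label{sec:cd}

\begin{definition}
The linear operators $\cA$ and $\cB$ on ${\mathbb Q}[x,x^{-1}]$ are
$$
\cA(F):=U_{\leq 0}\bigl((x^{-1}-x)F\bigr)\quad\mbox{and}\quad
\cB(F):=-U_{\geq 1}\bigl((x^{-1}-x)F\bigr).
$$
\end{definition}
Thus $\cA-\cB$ is multiplication by $x^{-1}-x$.

\begin{lemma}
\label{l:AB}
We have $x^nf([\0,\1),x^{-2})=\Psi_P^{\rev}(\cA,\cB)(1)$.
\end{lemma}
\begin{proof}
For $p>\0$ put $F_p:=x^{\rho(p)-1}f([\0,p),x^{-2})$. We change variables as
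in~\cite[Section 3]{Hetyei}. Write \eqref{eq:g} for $[\0,p]$, replace $x$
with $x^{-2}$, and multiply by $x^{\rho(p)}$. This turns $x^i$ into
$x^{\rho(p)-2i}$, so the terms kept by the truncation are exactly those
whose new degree is positive. Hence
\begin{equation}
\label{eq:gB}
x^{\rho(p)}g([\0,p),x^{-2})=U_{\geq 1}\bigl((x-x^{-1})F_p\bigr)=\cB(F_p).
\end{equation}
Replacing $x$ with $x^{-2}$ in \eqref{eq:f} and multiplying by $x^n$ now
gives
$$
F_{\1}=(\cA-\cB)^n(1)+\sum_{\0<p<\1}(\cA-\cB)^{n-\rho(p)}\,\cB(F_p).
$$
This is \eqref{eq:ab} read backwards, and the lemma follows by induction
on the rank.
\end{proof}

\begin{theorem}[Hetyei]
\label{thm:CD}
Let $\cC$ and $\cD$ be the linear operators on ${\mathbb Q}[x]$ with
\begin{align*}
\cC(1)&=x, & \cC(x)&=x^2, & \cC(x^m)&=x^{m+1}-x^{m-1}\quad (m\geq 2),\\
\cD(1)&=1, & \cD(x^2)&=-1, & \cD(x^m)&=0\quad (m\neq 0,2).
\end{align*}
Then every Eulerian poset $P=[\0,\1]$ of positive rank satisfies
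$$
\st([\0,\1),x)=\Phi_P^{\rev}(\cC,\cD)(1).
$$
\end{theorem}
\begin{proof}
The $T_m$ form a basis of the space $V$ of Laurent polynomials invariant
under $x\mapsto x^{-1}$. From $(x^{-1}-x)T_m=x^{-m-1}-x^{m+1}$ we read off
$\cA(T_m)=x^{-m-1}$ and $\cB(T_m)=x^{m+1}$. Therefore
\begin{align*}
(\cA+\cB)(T_m)&=x^{m+1}+x^{-m-1},\\
(\cA\cB+\cB\cA)(T_m)
&=U_{\leq 0}(x^m-x^{m+2})-U_{\geq 1}(x^{-m-2}-x^{-m})=\delta_{m,0}.
\end{align*}
On the other hand, the sums $\cC(t_m)$ and $\cD(t_m)$ telescope to
$x^{m+1}$ and $\delta_{m,0}$. So $\cA+\cB$ and $\cA\cB+\cB\cA$ map $V$ into
itself, and on $V$ we have
$$
U_{\geq 0}\circ(\cA+\cB)=\cC\circ U_{\geq 0}\quad\mbox{and}\quad
U_{\geq 0}\circ(\cA\cB+\cB\cA)=\cD\circ U_{\geq 0}.
$$
Since $1\in V$, Lemma~\ref{l:AB} and \eqref{eq:rev} give
\[
\st([\0,\1),x)=U_{\geq 0}\bigl(\Phi_P^{\rev}(\cA+\cB,\cA\cB+\cB\cA)(1)\bigr)
=\Phi_P^{\rev}(\cC,\cD)(1).\qedhere
\]
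\end{proof}

The proof also shows that $F_{\1}\in V$, which is Stanley's symmetry
theorem~\cite[Theorem 2.4]{Stanley-GH}. By \eqref{eq:gB} we have
$\cB(F_{\1})=\sum_k g_kx^{n+1-2k}$. As $\cB(T_m)=x^{m+1}$, this forces
$F_{\1}=\sum_k g_kT_{n-2k}$, and we
recover~\cite[Proposition 5.4]{Hetyei}.

\begin{corollary}
\label{cor:gt}
We have $\st([\0,\1),x)=\sum_{k=0}^{\lfloor n/2\rfloor}g_k\,t_{n-2k}(x)$.
\end{corollary}

\begin{remark}
The lattice path model of~\cite[Theorem 4.3]{Hetyei} may be read off from
Theorem~\ref{thm:CD}. Consider paths that never go below the horizontal
axis. Give weight $x$ to an up step, $-1/x$ to a down step, and an extra
factor $-1$ to each return to the axis. Then $\cC$ appends one step ending
strictly above the axis, and $\cD$ appends two steps ending on it.
\end{remark}

\section{The toric polynomials of a dual simplicial Eulerian poset}
\label{sec:dual}

From now on $P$ is also {\em dual simplicial}: $[q,\1]$ is a Boolean
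algebra for every $q>\0$. Each interval $[\0,p]$ inherits this property.
Let $f_i$ count the elements of rank $i+1$, put $h_{-1}:=0$, and define
$h_0,\ldots,h_n$ by
$$
\sum_{i=0}^n h_ix^i=\sum_{i=0}^n f_i\,(x-1)^i.
$$
In particular, $h_n=1$. These are the numbers used
in~\cite[Section 6]{Hetyei}; they form the toric $h$-vector of the
simplicial poset dual to $P$, see~\cite[Corollary 2.2]{Stanley-GH}.

\begin{definition}
For $p>\0$ we set
$$
H_p(u,v):=\sum_{\0<q\leq p}(u-v)^{\rho(q)}\,v^{\rho(p)-\rho(q)},
$$
and we abbreviate $H_{\1}$ to $H$.
\end{definition}
Thus $H(u,v)=(u-v)\sum_{i=0}^n h_iu^iv^{n-i}$ is homogeneous of degree
$n+1$. The next lemma is essentially known. For simple polytopes, its first
part is the integrated form of McMullen's formula for the sum of the
$h$-vectors of the facets~\cite{McMullen}, which is written with
differential operators in~\cite[Chapter 1]{Buchstaber-Panov}. Its second
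part states the Dehn--Sommerville equations $h_i=h_{n-i}$.

\begin{lemma}
We have
\begin{align}
H(u+s,v+s)&=\sum_{p>\0}H_p(u,v)\,s^{n+1-\rho(p)},\label{eq:shift}\\
H(v,u)&=-H(u,v).\label{eq:anti}
\end{align}
\end{lemma}
\begin{proof}
For $q>\0$ the interval $[q,\1]$ is Boolean, so
$$
(v+s)^{n+1-\rho(q)}=\sum_{p\geq q}v^{\rho(p)-\rho(q)}s^{n+1-\rho(p)}.
$$
Multiplying by $(u-v)^{\rho(q)}$ and summing over $q>\0$ proves
\eqref{eq:shift}. Since $P$ is Eulerian, $H_p(0,w)=-w^{\rho(p)}$.
Substituting $(0,u-v,v)$ for $(u,v,s)$ in \eqref{eq:shift} thus gives
\eqref{eq:anti}.
\end{proof}

Let $\CT$ denote the coefficient of $z^0$ in a formal Laurent series in
$z$, where $1/(1+z)$ always stands for $1-z+z^2-\cdots$. By the binomial
theorem,
\begin{equation}
\label{eq:CT}
\CT\,(1+\alpha z)^j(1+\beta/z)^l
=\sum_{k\geq 0}\binom{j}{k}\binom{l}{k}(\alpha\beta)^k
\quad\mbox{for $j,l\geq 0$.}
\end{equation}

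\begin{theorem}
\label{thm:dual}
Every dual simplicial Eulerian poset $[\0,\1]$ of rank $n+1$ satisfies
$$
g([\0,\1),x)=\sum_{i=0}^n(h_i-h_{i-1})
\sum_{k\geq 0}\binom{i}{k}\binom{n-i}{k}x^k.
$$
\end{theorem}
\begin{proof}
Call the right hand side $G(x)$, and for $p>\0$ let $G_p(x)$ be the same
expression formed for $[\0,p]$. Since $h_i=h_{n-i}$ and $h_n=1$, we have
$$
\frac{H(u,v)}{u}=\sum_{i=0}^n(h_i-h_{i-1})\,u^{n-i}v^i-\frac{v^{n+1}}{u}.
$$
We take constant terms at two points, using \eqref{eq:CT}. At
$(u,v)=(1+1/z,1+xz)$ the series $v^{n+1}/u=z(1+xz)^{n+1}/(1+z)$ has no
constant term, so
\begin{equation}
\label{eq:one}
\CT\,\frac{z}{1+z}\,H\Bigl(1+\frac1z,\,1+xz\Bigr)=G(x).
\end{equation}
At $(u,v)=(1+z,1+1/(xz))$ the constant term of $v^{n+1}/u$ is
$\sum_j\binom{n+1}{j}(-1/x)^j$, so
\begin{equation}
\label{eq:two}
\CT\,\frac{1}{1+z}\,H\Bigl(1+z,\,1+\frac1{xz}\Bigr)=G(1/x)-(1-1/x)^{n+1}.
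\end{equation}
Moreover $\CT H(1+z,1+1/(xz))=0$, because $H$ is antisymmetric and the
right hand side of \eqref{eq:CT} is symmetric in $j$ and $l$.

Apply \eqref{eq:one} to each $[\0,p]$ and sum by \eqref{eq:shift} with
$s=x-1$. Using next the homogeneity and antisymmetry of $H$, and then the
last two constant terms, we get
\begin{align*}
\sum_{p>\0}G_p(x)(x-1)^{n+1-\rho(p)}
&=\CT\,\frac{z}{1+z}\,H\Bigl(x+\frac1z,\,x+xz\Bigr)\\
&=x^{n+1}\CT\Bigl(\frac{1}{1+z}-1\Bigr)H\Bigl(1+z,\,1+\frac1{xz}\Bigr)\\
&=x^{n+1}G(1/x)-(x-1)^{n+1}.
\end{align*}
By induction on the rank we may assume $G_p(x)=g([\0,p),x)$ for
$\0<p<\1$; for $n=0$ there is no such $p$. In view of \eqref{eq:f}, the
identity above then reads
$$
(1-x)f([\0,\1),x)=G(x)-x^{n+1}G(1/x).
$$
The product $\binom{i}{k}\binom{n-i}{k}$ vanishes for $k>n/2$. Hence $G(x)$
has degree at most $n/2$, and every term of $x^{n+1}G(1/x)$ has degree
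greater than $n/2$. Now \eqref{eq:g} gives $g([\0,\1),x)=G(x)$.
\end{proof}

Hetyei's two formulas~\cite[Theorem 6.6 and Proposition 6.7]{Hetyei} are
obtained by regrouping the terms.

\begin{corollary}[Hetyei]
\label{cor:dual}
For a dual simplicial Eulerian poset $[\0,\1]$ of rank $n+1$, the
polynomial $\st([\0,\1),x)$ equals
\begin{multline}
\label{eq:first}
h_0\bigl(t_n(x)-(n-1)t_{n-2}(x)\bigr)\\
+\sum_{i=1}^{n-1}h_i\sum_{k=1}^{\lfloor n/2\rfloor}
\left(\binom{n-i}{k}\binom{i-1}{k-1}-\binom{n-i-1}{k}\binom{i}{k-1}\right)
t_{n-2k}(x),
\end{multline}
and it also equals
\begin{equation}
\label{eq:second}
h_0t_n(x)+\sum_{i=1}^{\lfloor n/2\rfloor}(h_i-h_{i-1})
\sum_{k=1}^{i}\frac{n+1-2i}{k}\binom{n-i}{k-1}\binom{i-1}{k-1}t_{n-2k}(x).
\end{equation}
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:gt} the coefficient of $t_{n-2k}(x)$ in
$\st([\0,\1),x)$ is $g_k$. Theorem~\ref{thm:dual} gives $g_0=h_n=h_0$. For
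$1\leq k\leq n/2$ its term $i=0$ vanishes, and in the other terms we write
$\binom{i}{k}=\binom{i-1}{k-1}+\binom{i-1}{k}$. The substitution
$i\mapsto n+1-i$ negates $h_i-h_{i-1}$ and fixes
$\binom{i-1}{k}\binom{n-i}{k}$, so the second summands add up to zero. We
are left with
$$
g_k=\sum_{i=1}^n(h_i-h_{i-1})\binom{n-i}{k}\binom{i-1}{k-1}.
$$
Collecting the coefficient of each $h_i$ gives \eqref{eq:first}; that of
$h_0$ is $-(n-1)\delta_{k,1}$ and that of $h_n$ is zero. Pairing the terms
$i$ and $n+1-i$ instead gives \eqref{eq:second}, since a term with $2i=n+1$
vanishes and
\begin{multline*}
\binom{n-i}{k}\binom{i-1}{k-1}-\binom{i-1}{k}\binom{n-i}{k-1}\\
=\frac{(n-i-k+1)-(i-k)}{k}\binom{n-i}{k-1}\binom{i-1}{k-1}.
\end{multline*}
The last numerator is $n+1-2i$, as required.
\end{proof}

Replacing each $t_{n-2k}(x)$ with $x^k$, for $0\leq k\leq n/2$, gives the
corresponding formulas for $g([\0,\1),x)$, stated
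in~\cite[Corollaries 6.8 and 6.9]{Hetyei}. In particular, we recover
Hetyei's observation that $h_0\leq h_1\leq\cdots\leq h_{\lfloor n/2\rfloor}$
implies $g_k\geq 0$ for all $k$.

\begin{example}
The face lattice of the $n$-cube has $H(u,v)=(u-v)(u+v)^n$. With $y:=x-1$,
equation \eqref{eq:one} becomes
$$
g([\0,\1),x)=\CT\left(1-z-\frac{yz^2}{1+z}\right)
\left(\frac{(1+z)^2}{z}+yz\right)^n.
$$
For $0\leq k\leq n/2$ the coefficient of $y^k$ is
$$
\binom{n}{k}\left(\binom{2n-2k}{n}-\binom{2n-2k}{n+1}\right)
-\binom{n}{k-1}\binom{2n-2k+1}{n+1},
$$
which simplifies to $\frac{1}{n-k+1}\binom{n}{k}\binom{2n-2k}{n}$. This is
Gessel's formula~\cite[Proposition 2.6]{Stanley-GH}.
\end{example}

\begin{thebibliography}{99}

\bibitem{Alexandersson}
P.~Alexandersson, Real-rootedness and interlacing for parking functions
and Chow polynomials, preprint, 2026, arXiv:2609.05131.

\bibitem{Bayer-Ehrenborg}
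M.~M.~Bayer and R.~Ehrenborg, The toric $h$-vectors of partially ordered
sets, {\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 4515--4531.

\bibitem{Bayer-Klapper}
M.~M.~Bayer and A.~Klapper, A new index for polytopes,
{\em Discrete Comput. Geom.} {\bf 6} (1991), 33--47.

\bibitem{Buchstaber-Panov}
V.~M.~Buchstaber and T.~E.~Panov, {\em Toric Topology}, Math. Surveys
Monogr. {\bf 204}, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{EHR}
R.~Ehrenborg, G.~Hetyei and M.~Readdy, The toric $g$-vector of nestohedra,
preprint, 2025, arXiv:2511.04815.

\bibitem{Hetyei-Andre}
G.~Hetyei, On the $cd$-variation polynomials of Andr\'e and simsun
permutations, {\em Discrete Comput. Geom.} {\bf 16} (1996), 259--275.

\bibitem{Hetyei}
G.~Hetyei, The short toric polynomial, {\em Trans. Amer. Math. Soc.}
{\bf 365} (2013), 1441--1468; arXiv:1008.4433.

\bibitem{Lee}
C.~W.~Lee, Sweeping the $cd$-index and the toric $h$-vector,
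{\em Electron. J. Combin.} {\bf 18} (2011), Paper 66.

\bibitem{McMullen}
P.~McMullen, The maximum numbers of faces of a convex polytope,
{\em Mathematika} {\bf 17} (1970), 179--184.

\bibitem{Stanley-GH}
R.~P.~Stanley, Generalized $H$-vectors, intersection cohomology of toric
varieties, and related results, in: {\em Commutative Algebra and
Combinatorics (Kyoto, 1985)}, Adv. Stud. Pure Math. {\bf 11},
North-Holland, Amsterdam, 1987, 187--213.

\bibitem{Stanley-flag}
R.~P.~Stanley, Flag $f$-vectors and the $cd$-index, {\em Math. Z.}
{\bf 216} (1994), 483--499.

\bibitem{Xiao}
Q.~Xiao, The real-rootedness of the toric $g$-contribution polynomials,
preprint, 2026, arXiv:2609.01086.

\end{thebibliography}
\end{document}
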